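\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Complete balanced Calabi--Yau metrics\\ on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a volume form on a non-compact complex manifold of dimension at least three to be the volume form of a complete balanced metric. We apply it to the balanced version of Yau's problem on complements of anticanonical divisors. In particular, we solve that problem for every simple normal crossing anticanonical divisor in a Fano threefold or in a Fano manifold of Picard number one. We also give obstructions, and examples which carry no complete Ricci-flat K\"ahler metric.
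\end{abstract}

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\geq3$. A Hermitian metric $\omega=\ii g_{j\bar k}\,dz^j\wedge d\bar z^k$ on $M$ is \emph{balanced} if $d\omega^{n-1}=0$, and \emph{Gauduchon} if $\partial\bar\partial\omega^{n-1}=0$. Its Chern--Ricci form
\[
\Ric(\omega)=-\ddb\log\det(g_{j\bar k})
\]
depends only on the volume form $\omega^n$. The Calabi problem for balanced metrics is therefore to solve
\begin{equation}\label{main}
\omega^n=\mu,\qquad d\omega^{n-1}=0\quad\text{on }M
\end{equation}
for a given smooth positive volume form $\mu$. The case of most interest is $\mu=\ii^{n^2}\Omega\wedge\bar\Omega$, where $\Omega$ is a nowhere vanishing holomorphic $n$-form. A solution is then Chern--Ricci flat, and we call it a \emph{balanced Calabi--Yau metric} for $\Omega$. Such metrics satisfy the conformally balanced equation of the Hull--Strominger system \cite{Hull,Str}.

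On closed manifolds, \eqref{main} was studied by Fu, Wang \& Wu \cite{FWW}. It was solved in each balanced class of a K\"ahler manifold, up to a constant factor in $\mu$, by Tosatti \& Weinkove \cite{TW}. The corresponding problem for Gauduchon metrics was solved by Sz\'ekelyhidi, Tosatti \& Weinkove \cite{STW}.

On non-compact manifolds one also asks that $\omega$ be complete. For K\"ahler metrics this problem goes back to Yau \cite{Yau78}, and the principal case is $M=X\setminus D$ with $X$ compact and $D$ anticanonical. Tian \& Yau \cite{TY90} constructed complete Ricci-flat K\"ahler metrics when $X$ is Fano and $D$ is smooth; see \cite{TY91,HHN} for multiple divisors and for the asymptotically cylindrical case. Collins \& Li \cite{CL} treated two proportional ample divisors meeting transversally, and Collins, Tong \& Yau \cite{CTY} constructed asymptotic models for more components. To our knowledge, the case of a general simple normal crossing (snc) divisor is open, even if one asks only for a balanced metric. The non-K\"ahler solutions on non-compact manifolds that we know of come from symmetry or from an explicit ansatz, see e.g.~\cite{GP,FTY,FY}. Recently, Yin \cite{Yin} showed that every Hermitian conformal class on a non-compact manifold contains a Gauduchon metric, with no prescription of the volume form or of completeness.

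In this paper we determine when \eqref{main} has a complete solution. Our first main result is the following.

\begin{thm}\label{T1}
Let $M$ be a connected non-compact complex manifold of dimension $n\geq3$, and let $\mu$ be a smooth positive volume form. The following are equivalent.
\begin{enumerate}[1.]
\item There is a smooth complete balanced metric $\omega$ with $\omega^n=\mu$.
\item There are a balanced metric $\omega_0$, a smooth proper function $\rho:M\to\mathbb R$ and a constant $C$ such that
\begin{equation}\label{sub}
\omega_0^n\geq C^{-1}\mu\qquad\text{and}\qquad \ii\partial\rho\wedge\bar\partial\rho\wedge\omega_0^{n-1}\leq C\mu .
\end{equation}
\end{enumerate}
The same equivalence holds with `Gauduchon' in place of `balanced'. If moreover $\inf_M\omega_0^n/\mu>1$, then $\omega$ can be chosen so that $\omega^{n-1}-\omega_0^{n-1}$ is $\partial\bar\partial$-exact.
\end{thm}

\begin{rmk}
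The method of Tian \& Yau starts from a metric which solves the equation asymptotically and has controlled geometry at infinity. Neither is needed in Theorem \ref{T1}: the ratio $\omega_0^n/\mu$ may be unbounded, and nothing is assumed about curvature, torsion or injectivity radius. For fixed $\rho$ and $C$, the conditions \eqref{sub} are convex in $\omega_0^{n-1}$, which makes them easy to verify in examples.
\end{rmk}

We next apply Theorem \ref{T1} to Yau's problem. A line bundle is called semipositive if it has a smooth metric with nonnegative curvature form.

\begin{thm}\label{T2}
Let $X$ be a compact connected complex manifold of dimension $n\geq3$, and let $D=D_1+\dots+D_p$ be a non-empty snc divisor. Let $\Omega$ be a meromorphic $n$-form with divisor $-\sum m_jD_j$, where all $m_j\geq1$. Then $X\setminus D$ carries a complete balanced Calabi--Yau metric for $\Omega$ in each of the following cases.
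\begin{enumerate}[1.]
\item $X$ is K\"ahler and every $\mathcal O(D_j)$ is semipositive.
\item All $m_j=1$, some divisor $\sum a_jD_j$ with all $a_j>0$ is ample, and either $n=3$ or no three components of $D$ have a common point.
\item All $m_j=1$, $X$ is balanced, $D$ is smooth, and each $D_j$ carries a smooth closed positive definite $(n-2,n-2)$-form $\theta_j$ with $\int_{D_j}c_1(N_{D_j})\wedge\theta_j\geq0$. Here $N_{D_j}$ is the normal bundle.
\end{enumerate}
\end{thm}

Case 1 places no restriction on the number of components, on their multiplicities or on the depth of their intersections. Cases 1 and 2 immediately give:

\begin{cor}\label{C1}
Let $X$ be a Fano threefold, or a Fano manifold of dimension $n\geq3$ and Picard number one. Then the complement of every snc anticanonical divisor in $X$ carries a complete balanced Calabi--Yau metric.
\end{cor}

We now turn to obstructions. The first shows that some positivity is needed in Theorem \ref{T2}. The second shows that completeness is a real restriction in Theorem \ref{T1}.

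\begin{thm}\label{T3}
\leavevmode
\begin{enumerate}[1.]
\item Let $X$, $D$ and $\Omega$ be as in the first two sentences of Theorem \ref{T2}, with $D$ smooth and all $m_j=1$. If some component of $D$ has ample conormal bundle, then $X\setminus D$ has no balanced Calabi--Yau metric for $\Omega$, complete or not.
\item Let $M$ be a relatively compact domain in a Stein manifold, or let $M=X\setminus D$ with $X$ projective, $D$ snc and $K_X+D$ big. Then $M$ has no complete balanced metric with $\Ric(\omega)\geq0$.
\end{enumerate}
\end{thm}

For smooth divisors, the outcome is thus largely governed by the conormal bundle:

\begin{cor}\label{C2}
Let $X$ be a projective manifold of dimension $n\geq3$, and let $D$ be a smooth connected anticanonical divisor with associated meromorphic form $\Omega$. A complete balanced Calabi--Yau metric for $\Omega$ exists if $N_D^*$ is numerically trivial or is not pseudo-effective. It does not exist if $N_D^*$ is ample. In particular, if $D$ has Picard number one and $H$ is ample on $X$, then it exists if and only if $D^2\cdot H^{n-2}\geq0$.
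\end{cor}

\begin{rmk}
Our metrics are in general not K\"ahler, and in some cases they cannot be (Proposition \ref{ex}). We make no claim about the K\"ahler form of Yau's problem, and we obtain no curvature bounds at infinity. Theorem \ref{T2} does not cover every snc anticanonical divisor in a Fano manifold of dimension $n\geq4$. Corollary \ref{C2} leaves open the case where $N_D^*$ is pseudo-effective but neither ample nor numerically trivial.
\end{rmk}

The proof of Theorem \ref{T1} has two steps. We first add rapidly oscillating $\partial\bar\partial$-exact forms to $\omega_0^{n-1}$. These are analogues of the spirals of Nash \cite{Nash}; see also Gromov \cite{Gro}. That the volume can be lowered within a balanced class was observed on tori in \cite{FWW}. The point for us is that the oscillations lower the volume form by an arbitrary factor while increasing $\omega_0^{n-1}$ by a bounded factor only. This bound is what yields completeness. In the second step we let the amplitude of one further oscillation depend on an unknown function. This gives an elliptic equation whose linearisation has a strictly negative zeroth order term, and can therefore be inverted by solving Dirichlet problems on an exhaustion of $M$.

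The paper is organised as follows. Theorem \ref{T1} is proved in Section \ref{S2} and Theorem \ref{T2} in Section \ref{S3}. Section \ref{S4} contains the proofs of Theorem \ref{T3} and Corollary \ref{C2}, and Section \ref{S5} contains examples.

\section{Existence results on general manifolds}\label{S2}

We will deduce Theorem \ref{T1} from the following statement, in which the background metric is arbitrary.

\begin{thm}\label{T4}
Let $\omega_0$ be a Hermitian metric on $M$ with $\inf_M\omega_0^n/\mu>1$. Then there are a smooth real $(n-2,n-2)$-form $\chi$ and a Hermitian metric $\omega$ such that
\[
\omega^n=\mu,\qquad \omega^{n-1}=\omega_0^{n-1}+\ddb\chi\leq C_n\,\omega_0^{n-1},
\]
where $C_n$ depends only on $n$.
\end{thm}

\subsection{Preliminaries}

Fix a Hermitian metric $\omega$. To a real $(n-1,n-1)$-form $B$ we associate the self-adjoint endomorphism $[B]=[B]_\omega$ of $T^{*1,0}M$ defined by
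\[
n\,\ii\,\xi\wedge\bar\zeta\wedge B=\langle[B]\xi,\zeta\rangle_\omega\,\omega^n .
\]
Thus $[\omega^{n-1}]=I$ and $\tr[B]=n\,\omega\wedge B/\omega^n$. In particular,
\begin{equation}\label{trace}
\tr[\ii\xi\wedge\bar\xi\wedge\omega^{n-2}]=|\xi|_\omega^2 .
\end{equation}
We write $B\geq0$ or $B>0$ if $[B]$ has that property; this does not depend on $\omega$. By diagonalising, one sees that if $\omega^{n-1}+B>0$, then $\omega^{n-1}+B=\tilde\omega^{n-1}$ for a unique Hermitian metric $\tilde\omega$ (cf.~Michelsohn \cite{Mic}), and
\begin{equation}\label{det}
(\tilde\omega^n/\omega^n)^{n-1}=\det(I+[B]).
\end{equation}
In particular, $\tilde\omega^{n-1}\geq\omega^{n-1}$ implies $\tilde\omega^n\geq\omega^n$. We measure the failure of the equation $\omega^n=\mu$ by
\[
F(\omega)=(n-1)\log(\omega^n/\mu).
\]

The assumption $n\geq3$ enters through the next lemma.

\begin{lem}\label{spiral}
Let $z$ be a holomorphic chart and let $\phi=m\operatorname{Re}z^1$ with $m>0$. On the chart there are smooth real $(n-2,n-2)$-forms $\chi'$, $\chi''$ such that, with $\chi(s)=\chi'\cos s+\chi''\sin s$, the endomorphism
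\[
W(s)=[\ii\partial\phi\wedge\bar\partial\phi\wedge\chi(s)]
\]
has eigenvalues $1,-1,0,\dots,0$ for every $s\in\mathbb R$.
\end{lem}

\begin{proof}
Apply the Gram--Schmidt process to $dz^1,\dots,dz^n$ to obtain a unitary coframe $e^1,\dots,e^n$. Then $\ii\partial\phi\wedge\bar\partial\phi=|\partial\phi|^2\,\ii e^1\wedge\bar e^1$. Set
\[
\chi(s)=\frac{(n-1)!}{|\partial\phi|^2}\,\ii\big(\mathrm e^{\ii s}e^2\wedge\bar e^3+\mathrm e^{-\ii s}e^3\wedge\bar e^2\big)\wedge\prod_{j\geq4}\ii e^j\wedge\bar e^j .
\]
For each $s$, a unitary change of $e^2,e^3$ turns the first $(1,1)$-factor into $\ii e^2\wedge\bar e^2-\ii e^3\wedge\bar e^3$. In the new coframe, $W(s)=\operatorname{diag}(0,-1,1,0,\dots,0)$.
\end{proof}

If $\chi$ is a smooth form and $\psi$ is a smooth real function, then
\begin{equation}\label{osc}
\ddb\big(-\lambda^{-2}\cos(\lambda\psi+s)\,\chi\big)=\cos(\lambda\psi+s)\,\ii\partial\psi\wedge\bar\partial\psi\wedge\chi+O(\lambda^{-1})
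\end{equation}
locally uniformly as $\lambda\to\infty$. To use \eqref{osc} uniformly on $M$, we need a covering of Whitney type. We write $\mathbb B_R$ for the ball of radius $R$ about the origin in $\mathbb C^n$.

\begin{lem}\label{atlas}
Given a Hermitian metric $\omega$, there is a countable, locally finite family of holomorphic charts $z_\alpha:U_\alpha\to\mathbb B_2$ with $U_\alpha\Subset M$, together with numbers $r_\alpha>0$, such that:
\begin{enumerate}[(i)]
\item the sets $\{|z_\alpha|<1/2\}$ cover $M$;
\item each $U_\alpha$ meets at most $N=N(n)$ other sets $U_\beta$, and $r_\alpha\leq2r_\beta$ for each of these;
\item in the chart $z_\alpha$, the coefficient matrix of $r_\alpha^{-2}\omega$ has eigenvalues in $[\frac9{10},\frac{11}{10}]$, its derivatives of orders $1,2,3$ are bounded by $1$, and so are the first derivatives of $F(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
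At $x\in M$, take centred holomorphic coordinates in which $\omega(x)$ is the identity matrix, and divide them by $r$. There is a function $r_0:M\to(0,1]$, locally bounded away from zero, with the following property. For $r\leq r_0(x)$, these coordinates map a relatively compact neighbourhood of $x$ onto $\mathbb B_{100}$, and (iii) holds on $\mathbb B_{100}$.

Let $d$ be the distance of $\omega$, normalised so that the identity matrix gives the Euclidean distance. The function
\[
r(x)=\inf_{y\in M}\big(r_0(y)+d(x,y)/100\big)
\]
is positive, $\frac1{100}$-Lipschitz and at most $r_0$. Choose a maximal family of points $x_\alpha$ for which the $d$-balls $B(x_\alpha,r(x_\alpha)/10)$ are disjoint. Put $r_\alpha=r(x_\alpha)$ and use the corresponding charts.

By maximality and the Lipschitz bound, every point is within distance $r_\alpha/4$ of some $x_\alpha$. This gives (i). If $U_\alpha$ meets $U_\beta$, then $d(x_\alpha,x_\beta)\leq3(r_\alpha+r_\beta)$, so $r_\alpha$ and $r_\beta$ differ by a factor less than $1.1$. The disjoint balls belonging to such $\beta$ lie in $B(x_\alpha,7r_\alpha)$, and comparing volumes gives (ii). Local finiteness follows from (i) and (ii).
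\end{proof}

Fix a nonnegative $b\in C_c^\infty(\mathbb B_1)$ which equals $1$ on $\mathbb B_{1/2}$. To an atlas as in Lemma \ref{atlas} we attach the functions
\[
b_\alpha=\frac{b(z_\alpha)}{\big(\sum_\beta b(z_\beta)^2\big)^{1/2}},\qquad\text{so that}\quad\sum_\alpha b_\alpha^2=1 .
\]

\subsection{Approximate solutions}

\begin{prop}\label{approx}
Let $\omega_0$ be a Hermitian metric, and let $\eta>0$ satisfy $F(\omega_0)>\eta^2$ on $M$. Then there is a Hermitian metric $\omega_1$ such that $\omega_1^{n-1}-\omega_0^{n-1}$ is $\ddb$ of a smooth real form, and
\[
|F(\omega_1)-\eta^2|\leq\eta^3,\qquad\omega_1^{n-1}\leq3^{N+1}\omega_0^{n-1}.
\]
\end{prop}

\begin{proof}
Take the atlas of Lemma \ref{atlas} for $\omega_0$, indexed by $\alpha=1,2,\dots$. Put $G=F(\omega_0)-\eta^2>0$ and
\[
a_\alpha=b_\alpha\sqrt G\;E(Gb_\alpha^2),\qquad E(y)=\Big(\frac{1-\mathrm e^{-y}}{y}\Big)^{1/2}.
\]
Since $E$ is smooth on $\mathbb R$, we have $a_\alpha\in C_c^\infty(U_\alpha)$. Moreover $0\leq a_\alpha<1$ and $\log(1-a_\alpha^2)=-Gb_\alpha^2$.

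We modify the metric in one chart at a time. Let $\omega$ be the metric obtained after the first $\alpha-1$ steps. Apply Lemma \ref{spiral} to $\omega$ and $\phi=\operatorname{Re}z_\alpha^1$, and add to $\omega^{n-1}$ the form
\[
B=\ddb\big(-\lambda^{-2}a_\alpha\,\chi(\lambda\phi)\big),
\]
which has compact support in $U_\alpha$. By \eqref{osc}, $[B]_\omega=a_\alpha W(\lambda\phi)+O(\lambda^{-1})$ uniformly. The eigenvalues of $I+a_\alpha W$ are $1+a_\alpha,1-a_\alpha,1,\dots,1$, and $\max a_\alpha<1$. Hence for $\lambda$ sufficiently large, depending on $\alpha$,
\[
0<I+[B]_\omega\leq3I,\qquad\big|\log\det(I+[B]_\omega)+Gb_\alpha^2\big|\leq\frac{\eta^3}{N+1}.
\]
The process is locally finite, and each point is affected by at most $N+1$ steps. The conclusion follows from \eqref{det} and $\sum b_\alpha^2=1$.
\end{proof}

\subsection{Exact solutions}

\begin{prop}\label{exact}
There is $\eta_0=\eta_0(n)>0$ with the following property. Suppose $0<\eta\leq\eta_0$ and $|F(\omega_1)-\eta^2|\leq\eta^3$ on $M$. Then there are a smooth real form $\chi$ and a Hermitian metric $\omega$ with
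\[
\omega^n=\mu,\qquad\omega^{n-1}=\omega_1^{n-1}+\ddb\chi\leq2\omega_1^{n-1}.
\]
\end{prop}

\begin{proof}
Throughout the proof, $[\,\cdot\,]$ refers to $\omega_1$, and we use the atlas of Lemma \ref{atlas} for $\omega_1$. We set
\[
\lambda=\eta^{-3}.
\]
All constants, including those implicit in $O(\cdot)$, depend only on $n$. By \eqref{det}, the equation to be solved is
\begin{equation}\label{eq}
\log\det(I+[\ddb\chi])+F(\omega_1)=0 .
\end{equation}

\noindent\textbf{Step 1: norms.} For $k=0,2$, let $\|u\|_k$ be the supremum of the $C^{k,1/2}$ norms of $u$ on unit balls in the coordinates $\lambda z_\alpha$. The supremum is taken over all $\alpha$ and all such balls with centre in $\{|z_\alpha|\leq1\}$. Endomorphisms are measured through their matrices in the coframes $dz^j_\alpha$.

Near a point where $|z_\alpha|\leq3/2$ and $|z_\beta|\leq1$, the map $z_\beta\circ z_\alpha^{-1}$ is holomorphic and bounded on a ball of uniform radius, by (ii) and (iii). By the Cauchy estimates, its derivatives of each order are uniformly bounded there. Together with (i), this shows that $\|\cdot\|_0$ also controls the $C^{0,1/2}$ norms on the concentric balls of radius $2$.

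Call a function \emph{tame} if it is bounded by a uniform constant in $C^3(\mathbb B_{3/2})$ in every chart $z_\alpha$. Call an $(n-2,n-2)$-form tame if the same is true of its coefficients after division by $r_\alpha^{2n-2}$. The functions $b_\alpha$ are tame, and so is the form
\[
\sigma=\Big(\sum_\alpha b_\alpha^2r_\alpha^2\Big)\omega_1^{n-2}.
\]
In the chart $z_\alpha$, the matrix of $[B]$ is a linear function of the coefficients of $r_\alpha^{2-2n}B$, and this function is uniformly bounded in $C^3$. Suppose that $\chi$ is tame and that the derivatives of $\psi$ of orders $1,2,3$ are uniformly bounded, in the charts $z_\alpha$, on the support of $\chi$. Then, after applying $[\,\cdot\,]$, the remainder in \eqref{osc} is $O(\lambda^{-1})$ in the norm $\|\cdot\|_0$.\medskip

\noindent\textbf{Step 2: a family along which the volume decreases at every point.} By (ii), we can assign numbers $m_\alpha\in\{10,10^2,\dots,10^{N+1}\}$ so that distinct overlapping charts receive different numbers. Put $\phi_\alpha=m_\alpha\operatorname{Re}z^1_\alpha$. On an overlap, one of $|\partial\phi_\alpha|$, $|\partial\phi_\beta|$ is at least four times the other, by (ii) and (iii). Therefore
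\begin{equation}\label{nonres}
r_\alpha|\partial(\phi_\alpha\pm\phi_\beta)|_{\omega_1}\geq C^{-1}\quad\text{on }U_\alpha\cap U_\beta,\ \alpha\neq\beta .
\end{equation}
Let $\chi_\alpha(s)$ and $W_\alpha(s)$ be given by Lemma \ref{spiral} for $\omega_1$ and $\phi_\alpha$. The explicit formula shows that $b_\alpha\chi_\alpha(s)$ is tame for each fixed $s$. Define
\[
\chi^{(1)}=-\lambda^{-2}\sum_\alpha b_\alpha\chi_\alpha(\lambda\phi_\alpha),\qquad B_1=[\ddb\chi^{(1)}].
\]
Then $B_1=W+O(\lambda^{-1})$, where $W=\sum_\alpha b_\alpha W_\alpha(\lambda\phi_\alpha)$. Since $\tr W_\alpha=0$ and $\tr W_\alpha^2=2$,
\[
\tr W=0,\qquad\tr W^2=2+R,
\]
where $R$ collects the products of terms with different indices. By the product formulae for sine and cosine,
\[
R=\sum_\ell c_\ell\cos(\lambda\psi_\ell+s_\ell).
\]
Here each $s_\ell$ is a constant, each $\psi_\ell$ equals $\phi_\alpha\pm\phi_\beta$ for some $\alpha\neq\beta$, and $c_\ell$ is tame and supported in $\operatorname{supp}b_\alpha\cap\operatorname{supp}b_\beta$. A uniformly bounded number of terms are non-zero in each chart.

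Let $q_\ell=\tr[\ii\partial\psi_\ell\wedge\bar\partial\psi_\ell\wedge\sigma]$. By \eqref{trace} and \eqref{nonres}, $q_\ell\geq C^{-1}$ near the support of $c_\ell$, so $c_\ell/q_\ell$ is tame. Define
\[
\chi^{(2)}=-\frac1{2\lambda^2}\sum_\ell\frac{c_\ell}{q_\ell}\cos(\lambda\psi_\ell+s_\ell)\,\sigma,\qquad B_2=[\ddb\chi^{(2)}].
\]
Then $\|B_1\|_0+\|B_2\|_0\leq C$, and \eqref{osc} gives $\tr B_2=\frac12R+O(\lambda^{-1})$. Consequently, in the norm $\|\cdot\|_0$,
\[
\tr B_1=O(\lambda^{-1}),\qquad\tr B_2-\tfrac12\tr B_1^2=-1+O(\lambda^{-1}).
\]
These are the coefficients of $s$ and $s^2$ in the Taylor expansion of
\[
h(s)=\log\det(I+sB_1+s^2B_2).
\]
As $\lambda^{-1}=\eta^3$, we obtain for small $\eta$
\begin{equation}\label{h}
\|h(\eta)+\eta^2\|_0\leq C\eta^3,\qquad\|h'(\eta)+2\eta\|_0\leq C\eta^2 .
\end{equation}

\noindent\textbf{Step 3: reduction to a scalar equation.} For a constant $\ep\in(0,1)$ to be fixed shortly, let
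\[
\tau=\lambda^{-2}\sigma+\ep\big(\chi^{(1)}+2\eta\chi^{(2)}\big).
\]
We look for a solution of \eqref{eq} of the form
\[
\chi=\eta\chi^{(1)}+\eta^2\chi^{(2)}+u\tau,
\]
where $u$ is a real function. Denote the left side of \eqref{eq} by $\mathcal N(u)$. By the hypothesis and (iii), $\|F(\omega_1)-\eta^2\|_0\leq C\eta^3$. Hence \eqref{h} gives
\begin{equation}\label{N0}
\|\mathcal N(0)\|_0\leq C\eta^3 .
\end{equation}
The coefficients of $\lambda^2r_\alpha^{2-2n}\tau$ in the chart $z_\alpha$ are uniformly bounded in $C^3$ as functions of $\lambda z_\alpha$. It follows that $\|[\ddb(u\tau)]\|_0\leq C\|u\|_2$. We may thus write $\mathcal N(u)=\mathcal N(0)+Lu+Q(u)$, where
\[
Lu=\tr\Big((I+\eta B_1+\eta^2B_2)^{-1}[\ddb(u\tau)]\Big),
\]
$Q(0)=0$, and
\begin{equation}\label{Q}
\|Q(u)-Q(v)\|_0\leq C(\|u\|_2+\|v\|_2)\|u-v\|_2\quad\text{if }\|u\|_2,\|v\|_2\leq C^{-1}.
\end{equation}

The operator $L$ is a real scalar operator of second order. In the coordinates $\lambda z_\alpha$, its coefficients are uniformly bounded in $C^{0,1/2}$. Up to an error $O(\ep+\eta)$, its principal symbol is that contributed by $\sigma$, which is uniformly positive definite by \eqref{trace}. We now fix $\ep=\ep(n)$ so small that $L$ is uniformly elliptic for all small $\eta$. By \eqref{h}, the zeroth order coefficient of $L$ satisfies
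\begin{equation}\label{sign}
L1=\ep h'(\eta)+O(\lambda^{-2})\leq-\ep\eta\quad\text{on }M
\end{equation}
for small $\eta$.\medskip

\noindent\textbf{Step 4: inverting $L$.} Exhaust $M$ by smoothly bounded domains $M_1\Subset M_2\Subset\cdots$, and let $\|f\|_0<\infty$. By \eqref{sign}, the problem
\[
Lu_j=f\ \text{ in }M_j,\qquad u_j=0\ \text{ on }\partial M_j
\]
has a unique solution, and the maximum principle gives $|u_j|\leq(\ep\eta)^{-1}\sup|f|$. If $f\leq0$, the maximum principle also gives $0\leq u_j\leq u_{j+1}$. Every $f$ is the difference of two nonpositive functions of finite norm, so the sequence $u_j$ converges pointwise in all cases. Its limit $\mathcal Gf$ depends linearly on $f$. The interior Schauder estimates \cite[Chapter 6]{GT}, applied on balls of radius $2$ in the coordinates $\lambda z_\alpha$, show that
\begin{equation}\label{G}
L\mathcal Gf=f,\qquad\|\mathcal Gf\|_2\leq C\eta^{-1}\|f\|_0 .
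\end{equation}

\noindent\textbf{Step 5: conclusion.} Consider the map $u\mapsto-\mathcal G(\mathcal N(0)+Q(u))$ on the ball $\{\|u\|_2\leq\eta^{3/2}\}$. By \eqref{N0}, \eqref{Q} and \eqref{G}, its values have norm at most $C\eta^2$, and its Lipschitz constant is at most $C\eta^{1/2}$. For $\eta\leq\eta_0(n)$ it therefore has a fixed point $u$, and $\mathcal N(u)=0$.

For the corresponding form $\chi$ we have $[\ddb\chi]=O(\eta)$. After decreasing $\eta_0$, this gives $\frac12I\leq I+[\ddb\chi]\leq2I$. It also shows, as in Step 3, that the equation $\mathcal N(u)=0$ is elliptic at $u$. The equation has smooth coefficients and $u\in C^{2,1/2}_{\mathrm{loc}}$, so $u$ is smooth \cite[Lemma 17.16]{GT}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose $0<\eta\leq\eta_0(n)$ with $\eta^2<\inf_MF(\omega_0)$. Apply Proposition \ref{approx} and then Proposition \ref{exact}. One may take $C_n=2\cdot3^{N+1}$.
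\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Recall that a Riemannian metric is complete if and only if there is a smooth proper function with bounded gradient. If Statement 1 holds, such a function and $\omega_0=\omega$ satisfy \eqref{sub}.

Conversely, assume \eqref{sub}. Multiplying $\omega_0$ by a constant if necessary, we may suppose that $\inf_M\omega_0^n/\mu>1$. Let $\omega$ be given by Theorem \ref{T4}. Since $\omega^{n-1}-\omega_0^{n-1}$ is $\partial\bar\partial$-exact, $\omega$ is balanced or Gauduchon whenever $\omega_0$ is. Finally,
\[
|\partial\rho|^2_\omega\,\mu=n\,\ii\partial\rho\wedge\bar\partial\rho\wedge\omega^{n-1}\leq nC_n\,\ii\partial\rho\wedge\bar\partial\rho\wedge\omega_0^{n-1}\leq nC_nC\mu ,
\]
so $\omega$ is complete.
\end{proof}

\section{Existence results on complements of divisors}\label{S3}

In this section we prove Theorem \ref{T2}. Constants may now depend on all the data, and $\asymp$ means that two quantities have ratio bounded above and below by positive constants.

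Let $\kappa$ be a Hermitian metric on $X$ and let $s_j$ be a defining section of $D_j$. Given smooth metrics on the bundles $\mathcal O(D_j)$, scaled so that $|s_j|^2\leq\mathrm e^{-1}$, put
\[
t_j=-\log|s_j|^2\geq1,\qquad\gamma_j=\ii\partial t_j\wedge\bar\partial t_j,\qquad\Theta_j=\ddb t_j,\qquad\omega_c=\kappa+\sum_j\gamma_j .
\]
The form $\Theta_j$ extends smoothly to $X$ as the curvature of $\mathcal O(D_j)$. With $\mu=\ii^{n^2}\Omega\wedge\bar\Omega$, we have
\begin{equation}\label{basic}
\gamma_j\leq C\mathrm e^{t_j}\kappa,\qquad\mu\asymp\mathrm e^{\sum m_jt_j}\kappa^n .
\end{equation}
Near a point at which $D=\{z^1\cdots z^k=0\}$, and after relabelling the components, $\partial t_j+dz^j/z^j$ is smooth for $j\leq k$. Hence on a small neighbourhood the coframe
\begin{equation}\label{frame}
\partial t_1,\dots,\partial t_k,\ dz^{k+1},\dots,dz^n
\end{equation}
is uniformly equivalent to an $\omega_c$-unitary one. It follows that
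\begin{equation}\label{vol}
\Big(\kappa+\sum_jw_j\gamma_j\Big)^n\geq C^{-1}\mu,\qquad\text{where }w_j=\mathrm e^{(m_j-1)t_j},
\end{equation}
and that $\omega_c^n\asymp\mu$ when all $m_j=1$.

\begin{proof}[Proof of Theorem \ref{T2}]
In each case we construct a closed form $\Psi>0$ on $X\setminus D$, and check \eqref{sub} for the metric $\omega_0$ with $\omega_0^{n-1}=\Psi$. We will use that products of nonnegative $(1,1)$-forms are nonnegative and monotone in each factor.\medskip

\noindent\textbf{Case 1.} Take $\kappa$ K\"ahler and all $\Theta_j\geq0$. Define $f_j$ by $f_j''(t)=\mathrm e^{(m_j-1)t}$ and $f_j(0)=f_j'(0)=0$. Then $0\leq f_j'(t_j)\leq t_jw_j$. Put
\[
\alpha_j=\ddb f_j(t_j)=w_j\gamma_j+f_j'(t_j)\Theta_j,\qquad\Psi=\sum_{|J|\leq n-1}\kappa^{n-1-|J|}\wedge\prod_{j\in J}\alpha_j ,
\]
where $J$ runs over subsets of $\{1,\dots,p\}$. The form $\Psi$ is closed. Since $\alpha_j\geq w_j\gamma_j$ and $\gamma_j^2=0$, the multinomial formula gives
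\[
(n-1)!\,\Psi\geq\Big(\kappa+\sum_jw_j\gamma_j\Big)^{n-1}.
\]
By \eqref{vol}, $\omega_0^n\geq C^{-1}\mu$.

By \eqref{basic}, we have $\alpha_l\leq C\mathrm e^{m_lt_l}\kappa$ for every $l$. On the other hand,
\[
\gamma_j\wedge\alpha_j=f_j'(t_j)\,\gamma_j\wedge\Theta_j ,
\]
and the right side is dominated, factor by factor, by $Ct_j\mathrm e^{m_jt_j}\kappa^2$. No index is repeated within a term of $\Psi$. Estimating separately the terms with $j\in J$ and those with $j\notin J$, we obtain
\[
\gamma_j\wedge\Psi\leq Ct_j\,\mathrm e^{\sum_lm_lt_l}\kappa^n\leq Ct_j\mu .
\]
The function $\rho=\sum_j\log t_j$ is proper on $X\setminus D$ and satisfies $\ii\partial\rho\wedge\bar\partial\rho\leq p\sum_jt_j^{-2}\gamma_j$. Thus \eqref{sub} holds.\medskip

\noindent\textbf{Case 2.} Choose the bundle metrics so that $\kappa=\sum a_j\Theta_j$ is K\"ahler, and let $t=\sum a_jt_j$. For a large constant $A$, put
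\[
\omega'=\ddb\Big(\sum_jt_j^2+At^2\Big)=2\sum_j\gamma_j+2A\,\ii\partial t\wedge\bar\partial t+2\sum_jt_j\Theta_j+2At\kappa .
\]
Since $t_j\leq t/a_j$, for $A$ large we have $C^{-1}\omega_c\leq\omega'\leq Ct\,\omega_c$. Let $\Psi=\kappa^{n-3}\wedge(\omega')^2$, which is closed.

We claim that $\omega_c^{n-1}\leq C\kappa^{n-3}\wedge\omega_c^2$. This is trivial for $n=3$. If no three components meet, then near each point of $X$ all but at most two of the $\gamma_j$ are bounded by $C\kappa$, and the claim follows by expanding $\omega_c^{n-1}$ and using $\gamma_j^2=0$. Therefore
\[
C^{-1}\omega_c^{n-1}\leq\Psi\leq Ct^2\omega_c^{n-1}.
\]
As $\omega_c^n\asymp\mu$ and $\ii\partial t\wedge\bar\partial t\leq C\omega_c$, \eqref{sub} holds with $\rho=\log t$.\medskip

\noindent\textbf{Case 3.} Take $\kappa$ balanced. The components of $D$ are disjoint, so we may treat $D$ as a single divisor and drop the index $j$ from $t$, $\gamma$, $\Theta$ and $\theta$. On each component, the operator $v\mapsto\ddb v\wedge\theta$ is elliptic. It is formally self-adjoint because $d\theta=0$, and its kernel consists of the constants. Its range thus consists of the top degree forms with integral zero. By the hypothesis on $c_1(N_D)$, we can therefore choose the metric on $\mathcal O(D)$ so that
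\begin{equation}\label{pos}
\Theta|_D\wedge\theta\geq0\quad\text{pointwise on }D .
\end{equation}
Let $\tilde\theta$ be a smooth real $(n-2,n-2)$-form on $X$ whose pull-back to $D$ is $\theta$.

In local coordinates with $D=\{z^1=0\}$, write $\pi(z)=(z^2,\dots,z^n)$. Since $|dz^1|_{\omega_c}=O(|z^1|)$, every smooth form $\beta$ on $X$ satisfies
\[
|\beta-\pi^*(\beta|_D)|_{\omega_c}=O(\mathrm e^{-t/2}).
\]
In particular, $\partial\tilde\theta$, $\bar\partial\tilde\theta$ and $\partial\bar\partial\tilde\theta$ are $O(\mathrm e^{-t/2})$. Hence, with the error measured by $\omega_c$,
\[
\kappa^{n-1}+\ddb(t^2\tilde\theta)=2\gamma\wedge\pi^*\theta+\pi^*\big((\kappa|_D)^{n-1}+2t\,\Theta|_D\wedge\theta\big)+O(t^2\mathrm e^{-t/2}).
\]
Regard the first two terms on the right as Hermitian forms on covectors, and use the coframe \eqref{frame}. The first has kernel spanned by $\partial t$, and is uniformly positive definite on the span of $dz^2,\dots,dz^n$. The second has that span as its kernel. By \eqref{pos}, its value on $\partial t$ lies between $C^{-1}$ and $Ct$. So the left side lies between $C^{-1}\omega_c^{n-1}$ and $Ct\,\omega_c^{n-1}$ near $D$.

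The rest of $X\setminus D$ is compact. For a large constant $A$, the closed form $\Psi=A\kappa^{n-1}+\ddb(t^2\tilde\theta)$ therefore satisfies
\[
C^{-1}\omega_c^{n-1}\leq\Psi\leq Ct\,\omega_c^{n-1}\quad\text{on }X\setminus D .
\]
Again \eqref{sub} holds with $\rho=\log t$.
\end{proof}

\section{Non-existence results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Part 1.} We work near the component in question, with the notation of Section \ref{S3} and without indices. Choose the bundle metric so that $\Theta$ is negative definite on $TD$. The form $\mathrm e^{-t}\gamma$ extends smoothly across $D$, is nonnegative, and has kernel $TD$ along $D$. Hence $-\Theta+C\mathrm e^{-t}\gamma\geq C^{-1}\kappa$ near $D$. For $u=-t-\log t$, it follows that
\begin{equation}\label{psh}
\ddb u=-(1+t^{-1})\Theta+t^{-2}\gamma\geq C^{-1}(\kappa+t^{-2}\gamma)\quad\text{on }V=\{t\geq T\},
\end{equation}
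where $T$ is a large regular value of $t$. In particular, $(\ddb u)^n\geq C^{-1}t^{-2}\mu$ on $V$.

Suppose that $\omega$ is balanced and $\omega^n=\mu$. Let $g_k$ be a smooth convex nondecreasing function which is the identity on $[-k,\infty)$ and is constant on $(-\infty,-k-1]$. Then $g_k(u)$ is plurisubharmonic on $V$ and constant near $D$. By Stokes' theorem and $d\omega^{n-1}=0$, the integral $\int_V\ddb g_k(u)\wedge\omega^{n-1}$ equals a boundary integral over $\{t=T\}$, which is independent of $k$ for $k$ large. Letting $k\to\infty$ gives
\[
\int_V\ddb u\wedge\omega^{n-1}<\infty .
\]
However, the inequality of arithmetic and geometric means gives
\[
\ddb u\wedge\omega^{n-1}\geq\Big(\frac{(\ddb u)^n}{\omega^n}\Big)^{1/n}\omega^n\geq C^{-1}t^{-2/n}\mu .
\]
Since $\mu\asymp\mathrm e^t\kappa^n$, the integral of $t^{-2/n}\mu$ over $V$ is comparable to $\int_T^\infty t^{-2/n}\,dt=\infty$. This is a contradiction.\medskip

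\noindent\textbf{Part 2.} In both situations, $M$ carries a continuous nonnegative volume form $\nu$ of finite total mass with the following property. The logarithm of its density in holomorphic coordinates is plurisubharmonic, and is strictly so on some open set.

For a domain in a Stein manifold, multiply any smooth volume form on the ambient manifold by the exponential of a large multiple of a strictly plurisubharmonic function. If $K_X+D$ is big, then so is $K_X+(1-\delta)D$ for small rational $\delta>0$. Choose sections $\varsigma_l$ of $m(K_X+(1-\delta)D)$ which define a birational map, and set $\nu=(\sum|\varsigma_l|^2)^{1/m}$. Its mass is finite because $D$ is snc and $\delta>0$.

Suppose that $\omega$ is complete and balanced with $\Ric(\omega)\geq0$. Then $\log(\nu/\omega^n)$ is plurisubharmonic, and strictly so somewhere. Hence $v=(\nu/\omega^n)^{1/2}$ is continuous, plurisubharmonic, non-constant and in $L^2(M,\omega^n)$. We now use the argument of Yau's $L^2$ Liouville theorem \cite{Yau76}. Let $\zeta$ be a smooth compactly supported function. Integrate $\zeta^2v\,\ddb v\wedge\omega^{n-1}\geq0$ by parts, using $d\omega^{n-1}=0$ and the fact that bounded plurisubharmonic functions lie in $W^{1,2}_{\mathrm{loc}}$. This gives
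\[
\int_M\zeta^2|\partial v|^2\,\omega^n\leq4\int_Mv^2|\partial\zeta|^2\,\omega^n .
\]
By completeness, we may let $\zeta$ increase to $1$ with $\sup|\partial\zeta|\to0$. Thus $v$ is constant, a contradiction.
\end{proof}

For Corollary \ref{C2} we use the following consequence of the duality theorem of Boucksom, Demailly, P\u aun \& Peternell and of Toma's description of the cone of mobile curves.

\begin{quoted}[\cite{BDPP,Toma}]\label{A}
Let $Y$ be a projective manifold of dimension $m\geq2$, and let $\mathcal L$ be a line bundle on $Y$ which is not pseudo-effective. Then there is a smooth closed positive definite $(m-1,m-1)$-form $\theta$ with $\int_Yc_1(\mathcal L)\wedge\theta<0$.
\end{quoted}

\begin{proof}[Proof of Corollary \ref{C2}]
If $N_D^*$ is not pseudo-effective, Theorem \ref{A} provides the form $\theta$ needed in Case 3 of Theorem \ref{T2}. If $N_D^*$ is numerically trivial, the $(n-2)$-nd power of any K\"ahler form on $D$ will do. The ample case is Part 1 of Theorem \ref{T3}.

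Finally, $D^2\cdot H^{n-2}$ is the degree of $N_D$ with respect to $H$. If it is nonnegative, Case 3 of Theorem \ref{T2} applies with $\theta$ the $(n-2)$-nd power of a K\"ahler form in $c_1(H)$. If it is negative and $D$ has Picard number one, then $N_D^*$ is ample.
\end{proof}

\section{Examples}\label{S5}

We first illustrate the sharpness of Corollary \ref{C2}. Let $S\subset\mathbb P^3$ be a smooth quartic surface of Picard number one. Let $X$ be the blow-up of $\mathbb P^3$ along a smooth curve cut out on $S$ by a surface of degree $d$. The strict transform $D\cong S$ is anticanonical, and $N_D=\mathcal O_S(4-d)$. Hence $X\setminus D$ has a complete balanced Calabi--Yau metric for $\Omega$ if and only if $d\leq4$.

The second condition in \eqref{sub} cannot be dropped. On a Stein manifold, the first condition holds for every $\mu$: take $\omega_0=\ddb(g\circ\psi)$, with $\psi$ a strictly plurisubharmonic exhaustion function and $g$ convex and sufficiently rapidly increasing. By Theorem \ref{T4}, equation \eqref{main} is then always solvable. On a bounded pseudoconvex domain in $\mathbb C^n$, however, no Chern--Ricci flat solution is complete, by Theorem \ref{T3}.

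Finally, we show that Theorem \ref{T2} applies to manifolds on which the K\"ahler problem has no solution. Let $Y$ be a projective K3 surface of Picard number at least two, and let $Z\subset Y$ be a smooth curve. Choose an ample class $H$ and a non-trivial line bundle $\mathcal L_0$ with $\mathcal L_0\cdot H=0$. Put $\mathcal L=\mathcal L_0^{k}$ with $k$ large. The threefold $\mathbb P(\mathcal O\oplus\mathcal L)$ has two disjoint sections with normal bundles $\mathcal L$ and $\mathcal L^{-1}$, and their sum is anticanonical. Let $X$ be its blow-up along the copy of $Z$ in the first section. Let $D=D_1+D_2$ be the strict transform of the two sections, which is again anticanonical.

\begin{prop}\label{ex}
For $k$ sufficiently large, $X\setminus D$ carries a complete balanced Calabi--Yau metric, but no complete Ricci-flat K\"ahler metric.
\end{prop}

\begin{proof}
The normal bundles of $D_1$ and $D_2$ are $\mathcal L-Z$ and $-\mathcal L$, in additive notation. The second has degree zero with respect to $H$. By the Hodge index theorem, $\mathcal L_0^2<0$. For $m$ large the class $H'=mH-\mathcal L_0$ is ample, and $\mathcal L_0\cdot H'>0$. Hence $(\mathcal L-Z)\cdot H'>0$ for $k$ large, and Case 3 of Theorem \ref{T2} applies.

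The manifold $M=X\setminus D$ has two ends. It contains the complement of the zero section of $\mathcal L$ as a Zariski open subset. That complement has finite fundamental group, because $Y$ is simply connected and $c_1(\mathcal L)\neq0$. Therefore $b_1(M)=0$.

Suppose that $M$ had a complete Ricci-flat K\"ahler metric. By the Cheeger--Gromoll splitting theorem \cite{CG}, $M$ would be isometric to $\mathbb R\times P$ with $P$ compact. If $x$ is the coordinate on $\mathbb R$, then $J\,dx$ would restrict to a non-zero parallel $1$-form on $P$. This would give $b_1(M)=b_1(P)>0$, a contradiction.
\end{proof}

Without the blow-up, one is in the setting of the torus bundle ansatz of Goldstein \& Prokushkin \cite{GP}, which relies on the connection on $\mathcal L$ being anti-self-dual for a single Ricci-flat metric on $Y$. In Proposition \ref{ex}, the two ends are handled with different K\"ahler classes.

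\end{document}
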